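\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title[A greedy lattice tile that packs]{A greedy construction of bounded lattice tiles that pack with another lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ and $M$ be full-rank lattices in $\RR^d$ with $\vol L<\vol M$. Grepstad, Kolountzakis and Spyridakis proved that some bounded set, even a finite union of polytopes, tiles with $L$ and packs with $M$. This settled a question of Han and Wang. We give a short proof in which the set is produced by a greedy rule, the same for every pair of lattices. The only outside fact needed is the asymptotic number of lattice points in a large cube. The structure of the group $\overline{L+M}$, on which the earlier proofs rest, plays no part.
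\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lattices, tilings and packings}
All lattices below have full rank. They are the groups $L=A\ZZ^d$ with $A$ an invertible real $d\times d$ matrix, and $\vol L=|\det A|$. A \emph{fundamental domain} of $L$ is a set meeting every coset $x+L$ exactly once, for example the parallelepiped $A[0,1)^d$. A measurable set \emph{tiles} with $L$ if it meets $x+L$ exactly once for almost every $x\in\RR^d$. It \emph{packs} with $L$ if it meets $x+L$ at most once for almost every $x$.

We measure distances in the maximum norm $\norm{\cdot}$, and for $S\subseteq\RR^d$ we write
\[
N(S,r)=\#\{s\in S:\ \norm{s}\le r\}.
\]
For every lattice $L$,
\begin{equation}\label{count}
N(L,r)=(1+o(1))\,\frac{(2r)^d}{\vol L}\qquad(r\to\infty).
\end{equation}
Indeed, the translates of $A[0,1)^d$ by the points counted are disjoint, and their union lies between the cubes $[-r+c,r-c]^d$ and $[-r-c,r+c]^d$, where $c$ depends only on $A$.

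\subsection{Common fundamental domains}
Kolountzakis \cite{Kol97} studied sets that tile with several lattices at once, a problem suggested by the tiling question of Steinhaus. Han and Wang \cite{HW} proved that any two lattices of equal volume have a common measurable tile. Grepstad and Kolountzakis \cite{GK} showed that this tile can be bounded, and Spyridakis \cite{Spy} gave a second proof using a measurable form of Hall's theorem. For bounded sets, equality of the volumes is necessary even if measurability is given up.

\begin{theorem}[{\cite[Theorem 2.1]{GKS}, \cite{Spy}}]\label{NoFD}
No bounded set is a fundamental domain of two lattices with different volumes.
\end{theorem}

The proof in \cite{GKS} uses Banach measures. The same paper has a counting proof for lattices that meet only at the origin. That count works in general, and we record it because it is the model for our main argument.

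\subsection{A tile for one lattice that packs with a sparser one}
When $\vol L<\vol M$, Han and Wang \cite[Theorem 1.2]{HW} found a measurable set that tiles with $L$ and packs with $M$, and they asked whether it can be bounded. Grepstad, Kolountzakis and Spyridakis \cite[Theorem 1.2]{GKS} proved that it can be a finite union of polytopes. Our purpose is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{Main}
Let $L,M$ be lattices in $\RR^d$ with $\vol L<\vol M$. There is a finite union $F$ of half-open parallelepipeds that meets every coset of $L$ exactly once and every coset of $M$ at most once. In particular $F$ is bounded and measurable, tiles with $L$ and packs with $M$.
\end{theorem}

The proof in \cite{GKS} starts from the structure theorem for closed subgroups, which identifies $\overline{L+M}$ with some $\ZZ^m\times\RR^{d-m}$. It gives separate constructions for $m=0$, $m=d$ and $0<m<d$. The last of these splits both lattices, passes to superlattices and uses induction on $d$. Caragea, Kolountzakis and Pfander \cite[Theorem 1.1]{CKP} have since determined when a whole neighborhood of a bounded tile can be made to pack with $M$. Their result gives another route to a bounded tile when $L+M$ is not discrete, and its proof divides into the same three cases. We use one construction throughout, with no structure theorem and no induction on the dimension.

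Cutting a fundamental domain into small cubes and moving the pieces by lattice vectors goes back to \cite{Kol97}, and is how \cite{GKS} treats the case $m=0$. Greedy matching, with the loss of a doubling factor like the $2^d$ below, was used by Naryshkin \cite[\S 3]{Nar} to compare sets under actions of groups of polynomial growth. Absorbing such a loss by working with sets of small density is also a familiar device in that subject; see \cite{KS,Nar}. None of the results of these papers is needed here.

Theorem \ref{NoFD} is proved in \S\ref{sec:noFD} and Theorem \ref{Main} in \S\ref{sec:main}. The two sections are logically independent.

\section{Unequal volumes rule out a bounded common fundamental domain}\label{sec:noFD}

\begin{proof}[Proof of Theorem \ref{NoFD}]
Let $F\subseteq[-c,c]^d$ be a fundamental domain of both $L$ and $M$. For each $l\in L$ take $m\in M$ with $l-m\in F$. The map $l\mapsto m$ is injective, because distinct points of $F$ are incongruent modulo $L$. Hence $N(L,r)\le N(M,r+c)$, and \eqref{count} gives $\vol M\le\vol L$. The reverse inequality follows by symmetry.
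\end{proof}

\section{Proof of Theorem \ref{Main}}\label{sec:main}

After a linear change of variables we have $L=\ZZ^d$ and $v:=\vol M>1$.

Here is the plan. We cut $[0,1)^d$ into small cubes and deal with them one at a time. Each point of the current cube looks among its $L$-translates for a position that is still free modulo $M$, within a range much larger than any used before. The earlier cubes can block at most about a fraction $1/v$ of these positions. The current cube, being small, blocks very few. So some position is always left.

\subsection{Choice of the parameters}
The positions blocked by the current cube will be counted by the set
\[
\Delta_\eps=\{m\in M:\ 0<\dist(m,L)<\eps\}.
\]

\begin{lemma}\label{sparse}
Let $k$ be a positive integer. For all sufficiently small $\eps>0$,
\[
\limsup_{r\to\infty}\frac{N(\Delta_\eps,r)}{N(M,r)}\le\frac1k .
\]
\end{lemma}

\begin{proof}
If $M$ meets only finitely many cosets of $L$, then $\Delta_\eps$ is empty for small $\eps$. Otherwise pick $m_1,\dots,m_k\in M$ in different cosets of $L$, and let $\eps$ be so small that $\dist(m_i-m_j,L)\ge2\eps$ for $i\ne j$. The sets $\Delta_\eps+m_i$ are then disjoint subsets of $M$. Thus $kN(\Delta_\eps,r)\le N(M,r+\max_i\norm{m_i})$, and \eqref{count} finishes the proof.
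\end{proof}

Fix $k$ with $1+2^d/k<v$. Then fix $\eps=1/n$, with $n$ an integer so large that Lemma \ref{sparse} applies and every nonzero vector of $L\cup M$ has norm at least $\eps$. Finally fix $R>1$ so large that
\begin{equation}\label{room}
N\Bigl(M,\,r+\frac rR+1\Bigr)+N(\Delta_\eps,\,2r+1)<N(L,r)\qquad\text{for all } r\ge R.
\end{equation}
This is possible by \eqref{count} and the lemma: as $R\to\infty$, the left side divided by the right side is at most $(1+2^d/k)/v+o(1)$, uniformly for $r\ge R$.

\subsection{The construction}
Partition $[0,1)^d$ into half-open cubes $Q_1,\dots,Q_{n^d}$ of side $\eps$. List the finitely many cubes
\[
Q_j+l\qquad(1\le j\le n^d,\quad l\in L,\quad \norm l\le R^j)
\]
as $C_1,\dots,C_T$, in any order in which $j$ never decreases. Go through the list, keeping each point that is not congruent modulo $L$ or modulo $M$ to a point kept earlier. That is, put $F_0=\emptyset$,
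\begin{equation}\label{greedy}
F_t=F_{t-1}\cup\Bigl(C_t\setminus\bigl(F_{t-1}+(L\cup M)\bigr)\Bigr)\qquad(1\le t\le T),
\end{equation}
and let $F=F_T$.

Each $F_t$ is a finite union of half-open boxes $\prod_i[a_i,b_i)$. Indeed, such unions are closed under translations, finite unions and differences, and only finitely many of the translates of $F_{t-1}$ in \eqref{greedy} meet $C_t$.

No two distinct points of $F$ differ by a vector of $L\cup M$. For points added at different steps this is the rule \eqref{greedy}. Points added at the same step lie in one cube $C_t$, so their distance is less than $\eps$. Hence $F$ meets every coset of $L$, and every coset of $M$, at most once.

\subsection{Every coset of $L$ is met}
It remains to show that $[0,1)^d\subseteq F+L$. Suppose that some $x\in Q_j$ is not in $F+L$, and put $r=R^j$.

Let $l\in L$ with $\norm l\le r$. Then $Q_j+l$ is one of the cubes $C_t$. Its point $x+l$ lies neither in $F$ nor in $F+L$, so \eqref{greedy} shows that
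\[
x+l-m\in F_{t-1}\qquad\text{for some } m\in M.
\]
Choose one such $m$ for each $l$. The map $l\mapsto m$ is injective, because distinct points of $F$ are incongruent modulo $L$.

By the order of the list, $x+l-m=y+l'$ with $y\in Q_i$ for some $i\le j$, and with $l'\in L$, $\norm{l'}\le R^i$. Therefore
\[
m=(l-l')+(x-y).
\]
\begin{itemize}
\item If $i<j$, then $\norm m\le r+r/R+1$.
\item If $i=j$, then $\norm m\le 2r+1$ and $\dist(m,L)\le\norm{x-y}<\eps$. Also $x-y\notin L$, since $y\in F+L$ and $x\notin F+L$. So $m\notin L$, and hence $m\in\Delta_\eps$.
\end{itemize}
The $N(L,r)$ distinct vectors $m$ are thus all counted on the left side of \eqref{room}. This contradiction proves Theorem \ref{Main}.\qed

\begin{remark}
The argument allows several packing lattices. If
\[
\frac1{\vol M_1}+\dots+\frac1{\vol M_s}<\frac1{\vol L},
\]
then some finite union of half-open parallelepipeds tiles with $L$ and packs with every $M_\nu$. To see this, take $L=\ZZ^d$ and replace $L\cup M$ throughout by $L\cup M_1\cup\dots\cup M_s$. Choose $k$ with $(1+2^d/k)\sum_\nu 1/\vol M_\nu<1$, and choose one $\eps$ that serves for all the $M_\nu$. For large $R$, \eqref{room} then holds with its left side summed over $\nu$. In the last step each $l$ yields a pair $(\nu,m)$ with $m\in M_\nu$. The map $l\mapsto(\nu,m)$ is injective, and the same contradiction follows.
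\end{remark}

\end{document}
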